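# Uniform weak-type and $L^p$ bounds for the wave operators of point interactions in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the wave operators for $N$ point interactions in $\mathbb R^3$ are of weak type $(1,1)$ and bounded on $L^p$ for $1<p\le2$, with constants independent of the centres and of the strengths. This holds for every self-adjoint realisation, local or not. For $N\ge2$ such uniformity fails for every $p>2$, and zero-energy eigenvalues are exactly the obstruction to local uniformity when $2<p<3$. We also prove the optimal endpoint estimate $L^{3,1}\to L^{3,\infty}$ without spectral assumptions, and show that the constants must grow with $N$.

## 1. Introduction

Let $Y=\{y_1,\dots,y_N\}\subset\mathbb R^3$ consist of distinct points, and let $H_0=-\Delta$. For a Hermitian $N\times N$ matrix $A$, put
$$G_z(x)=\frac{e^{iz|x|}}{4\pi|x|},\qquad Q(z)_{jk}=\begin{cases}G_z(y_j-y_k),&j\ne k,\\ iz/4\pi,&j=k,\end{cases}\qquad \Gamma(z)=A-Q(z).$$
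The formula
$$(H-z^2)^{-1}f=(H_0-z^2)^{-1}f+\sum_{j,k}G_z(\cdot-y_j)\,\Gamma(z)^{-1}_{jk}\,\big((H_0-z^2)^{-1}f\big)(y_k),\tag{1.1}$$
valid when $\operatorname{Im}z>0$ and $\Gamma(z)$ is invertible, defines a self-adjoint extension $H=H_{A,Y}$ of $-\Delta|_{C_c^\infty(\mathbb R^3\setminus Y)}$. The local interactions with strengths $\alpha_j$ correspond to $A=\operatorname{diag}(\alpha_j)$. Every self-adjoint extension is given by (1.1) with $\Gamma(z)^{-1}$ replaced by
$$\iota\,(A'-\iota^*Q(z)\iota)^{-1}\iota^*,\tag{1.2}$$
where $\iota:\mathbb C^n\to\mathbb C^N$ is an isometry, $0\le n\le N$, and $A'$ is Hermitian [1, 13]. By the Kato–Birman theorem, the wave operators
$$W^\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}e^{-itH_0}$$
exist and are complete. We write $\|W^\pm\|_p$ for their norm on $L^p(\mathbb R^3)$.

### Previous results

Dell'Antonio, Michelangeli, Scandone and Yajima [7] proved that, for fixed local interactions, $W^\pm$ are bounded on $L^p$ for $1<p<3$ and unbounded otherwise. To my knowledge this is still the best result for this model. Its constants depend on the centres and strengths, and it contains no endpoint estimate.

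The argument in the arXiv version of [7] also uses that $0$ is not an eigenvalue (Lemma 2.3 there). Zero eigenvalues do occur, and Scandone [14] showed that they produce a double pole of $\Gamma^{-1}$. The absence of non-zero real poles is proved in [8, 12].

Two-dimensional point interactions are treated for $1<p<\infty$ in [6, 16]. Recent endpoint results concern a fixed regular potential [5] or a fixed regular finite-rank perturbation [4]. They do not cover point interactions.

### New results

**Theorem 1 (uniform bounds).** For each $N$ there is $C_N<\infty$ such that, for every set $Y$ of $N$ points and every self-adjoint extension $H$ of $-\Delta|_{C_c^\infty(\mathbb R^3\setminus Y)}$,
$$|\{|W^\pm f|>t\}|\le C_N\,t^{-1}\|f\|_1\qquad(t>0,\ f\in L^1\cap L^2).$$
Consequently $\|W^\pm\|_p\le C_{N,p}$ for $1<p\le2$.

**Theorem 2 (the upper endpoint).** For every $(A,Y)$, with no assumption at zero energy, $W^\pm$ map $L^{3,1}$ boundedly to $L^{3,\infty}$. Hence they are bounded on $L^p$ for $1<p<3$. Both endpoint estimates are optimal for every $(A,Y)$, because $W^\pm$ are not bounded

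- from $L^1$ to $L^{1,s}$ if $s<\infty$;
- from $L^{3,q}$ to $L^{3,s}$, where $1\le q,s\le\infty$, unless $(q,s)=(1,\infty)$;
- on $L^p$ if $p>3$.

**Theorem 3 (the uniform range is sharp).** Let $2<p<3$. The function $(A,Y)\mapsto\|W^\pm_{A,Y}\|_p$ is bounded near $(A_0,Y_0)$ if and only if $0$ is not an eigenvalue of $H_{A_0,Y_0}$. If $0$ is an eigenvalue, then for small $\varepsilon>0$,
$$\|W^\pm_{A_0+\varepsilon,\,Y_0}\|_p\ge c\,\varepsilon^{-\frac32(\frac12-\frac1p)}.$$
For every $Y_0$ with $N\ge2$, this happens for some diagonal $A_0$.

**Theorem 4 (dependence on $N$ is necessary).** For each $N$ there is a set $Y$ of $N$ points such that $\|W^\pm_{A,Y}\|_p\ge c_pN^{|1/p-1/2|}$ for all $A$ and all $1<p<3$.

The proof of Theorem 1 gives no explicit value of $C_N$, and I do not know its true growth.

### Method

The obstacle to uniformity is that nearby centres can produce arbitrarily narrow resonances. The matrix $\lambda\Gamma(\lambda)^{-1}$ then has no uniform bound, so it cannot be estimated entry by entry as in [7].

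We group the centres into clusters depending on the frequency, and represent each cluster exactly by a bounded number of multipoles. Unitarity bounds the scattering matrix between these multipoles. A compactness argument upgrades this to a bound in the Wiener algebra. Analyticity in a sector supplies the remaining spatial decay.

Wiener algebras were used for wave operators by Beceanu and Schlag [2]. The reduction to spherical means and the scaling argument in Section 5 come from [7]. Absorbing a threshold pole into a Mikhlin multiplier follows [6, 16]. For the standard harmonic analysis used below, see [9].

## 2. Preliminaries

Complex conjugation maps $W^+$ for one extension to $W^-$ for the conjugate extension. So we consider only $W=W^-$.

We write $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. Inner products are antilinear in the first entry, and $\sigma$ is the rotation-invariant probability measure on $S^2$. Fix an even $\varphi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$.

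Let $\mathcal D=\{f:\hat f\in C_c^\infty(\mathbb R^3\setminus0)\}$. For $f\in L^2$, the functions
$$f_n=\big(\varphi(\sqrt{H_0}/n)-\varphi(n\sqrt{H_0})\big)(1_{|x|<n}f)$$
lie in $\mathcal D$ and converge to $f$ in $L^2$. They satisfy $\|f_n\|\le C\|f\|$ in $L^1$, in $L^\infty$, and in $L^{p,q}$ for $1<p<\infty$. By Fatou's lemma it therefore suffices to prove our upper bounds on $\mathcal D$.

Conjugation by a dilation changes $(A,Y)$ to $(\varepsilon A,Y/\varepsilon)$ and $\Gamma(z)$ to $\varepsilon\Gamma(z/\varepsilon)$. It preserves all operator norms considered here.

Put $\operatorname{Im}Q=(Q-Q^*)/2i$. For $\operatorname{Im}z>0$, the resolvent identity gives
$$\langle q,\operatorname{Im}Q(z)q\rangle=\operatorname{Im}(z^2)\,\Big\|\sum_jq_jG_z(\cdot-y_j)\Big\|_2^2.\tag{2.1}$$
For real $\lambda$,
$$\langle q,\operatorname{Im}Q(\lambda)q\rangle=\frac{\lambda}{4\pi}\int\Big|\sum_jq_je^{i\lambda\omega\cdot y_j}\Big|^2d\sigma(\omega).\tag{2.2}$$
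For $\lambda\ne0$ these plane waves are linearly independent on $S^2$. To see this, choose orthonormal vectors $u,v$ with the numbers $v\cdot y_j$ distinct. Continue a linear relation analytically to $\omega=u\cosh t-iv\sinh t$, and let $t\to\infty$.

Hence $\Gamma(z)$ is invertible whenever $\operatorname{Im}z\ge0$ and $\operatorname{Re}z\ne0$. By (1.1), matrix elements of the resolvent between test functions extend continuously to $(0,\infty)$. The spectrum there is therefore purely absolutely continuous.

**Lemma 2.1.** For $f\in\mathcal D$,
$$(W-1)f(x)=\frac1{2\pi^2}\sum_{j,k}\int_0^\infty\lambda^2G_\lambda(x-y_j)\Gamma(\lambda)^{-1}_{jk}\int e^{i\lambda\omega\cdot y_k}\hat f(\lambda\omega)\,d\sigma(\omega)\,d\lambda.\tag{2.3}$$

*Proof.* Let $R,R_0$ be the resolvents of $H,H_0$, and let $v\in C_c^\infty$. Taking an Abel limit and using Parseval's identity,
$$\langle v,(W-1)f\rangle=\lim_{\varepsilon\downarrow0}\frac\varepsilon\pi\int_{\mathbb R}\big\langle(R-R_0)(E-i\varepsilon)v,\ R_0(E-i\varepsilon)f\big\rangle\,dE.$$
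Choose a compact interval $I\subset(0,\infty)$ whose interior contains $\{|\xi|^2:\xi\in\operatorname{supp}\hat f\}$. We have
$$\frac\varepsilon\pi\int_{\mathbb R}\|R(E-i\varepsilon)v\|^2dE=\|v\|^2,\qquad \varepsilon\int_{\mathbb R\setminus I}\|R_0(E-i\varepsilon)f\|^2dE\to0,$$
and the first identity also holds for $R_0$. By Cauchy–Schwarz, only $I$ contributes to the limit. By (1.1), with $z=\sqrt{E+i\varepsilon}$, its contribution is
$$\frac1{(2\pi)^3}\sum_{j,k}\int_I\langle v,G_z(\cdot-y_j)\rangle\,\Gamma(z)^{-1}_{jk}\int\frac{\varepsilon\,e^{i\xi\cdot y_k}\hat f(\xi)}{\pi((|\xi|^2-E)^2+\varepsilon^2)}\,d\xi\,dE.$$
The factor in front of the inner integral is continuous up to $\varepsilon=0$. The Poisson kernel is an approximate identity, so (2.3) follows. ∎

The same proof applies to the extensions (1.2). By the Schur complement formula, (1.2) is the limit as $t\to\infty$ of
$$\big(\iota A'\iota^*+t(1-\iota\iota^*)-Q(z)\big)^{-1},$$
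locally uniformly for $z\in(0,\infty)$. By (2.3) and Fatou's lemma, it suffices to prove Theorem 1 for the operators $H_{A,Y}$.

## 3. Three lemmas

### 3.1. Quotients of exponential polynomials

Let $\mathcal A$ be the Banach algebra of Fourier transforms of finite measures on $\mathbb R$, normed by total variation. Let $\mathcal A(I)$ be the algebra of their restrictions to an interval $I$, with the quotient norm. For $I=[a,2]$ with $0<a\le1$, real $d$, and $h$ holomorphic in $|z|<3$,
$$\|e^{id\lambda}\|_{\mathcal A(I)}\le1,\qquad\|\lambda^{-1}\|_{\mathcal A(I)}\le C_0/a,\qquad\|h\|_{\mathcal A(I)}\le C_0\sup_{|z|<3}|h|.\tag{3.1}$$
The last two bounds follow from the embedding $H^1(\mathbb R)\subset\mathcal A$, using cutoffs and dilation invariance.

Say that $g$ has *class $(m,\tau)$* if $g(z)=\sum_{l=1}^mp_l(z)e^{it_lz}$, where $t_l\in[-\tau,\tau]$ and the $p_l$ are polynomials of degree less than $m$. No bound is imposed on their coefficients. Put
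$$\Sigma_a=\{a\le|z|\le2,\ 0\le\arg z\le\pi/4\}.$$

**Lemma 3.1.** Let $T=g_1/g_2$, where $g_1$ and $g_2\not\equiv0$ have class $(m,\tau)$. Suppose $|T|\le1$ almost everywhere on $[-4,4]$. Then there is $C=C(m,\tau)$ such that, for all $0<a\le1$:

1. $\|T\|_{\mathcal A([a,2])}\le C$, and the variation of $T$ on $[0,2]$ is at most $C$.
2. If all poles of $T$ in $\operatorname{Im}z>0$ are purely imaginary, then $|T|\le C$ on $\Sigma_a$.

*Proof.* Let $\mathcal E$ be the set of entire functions $g$ such that $\max_{k<m^2}|g^{(k)}(0)|=1$ and
$$\prod_{l=1}^m(\partial_z-it_l)^mg=0\quad\text{for some }t\in[-\tau,\tau]^m.$$
By continuous dependence for differential equations, $\mathcal E$ is compact for locally uniform convergence. It does not contain $0$.

After normalising, $T=\beta g_1/g_2$ with $g_1,g_2\in\mathcal E$ and $\beta\in\mathbb C$. On $\mathcal E$, the quantity $\sup_{[0,1]}|g|$ is bounded above and away from zero. Hence $|\beta|\le C$.

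Each element of $\mathcal E$ is zero-free on some closed annulus in $3<|z|<4$. By compactness and Rouché's theorem, there are $3<\rho<\rho'<4$ with $\rho'-\rho\ge1/C$ such that $|T|\le C$ on $\rho\le|z|\le\rho'$, and $T$ has at most $C$ poles in $|z|<\rho$. Poles are counted with multiplicity.

Let $r$ be the sum of the principal parts at these poles. Then $h=T-r$ is the Cauchy integral of $T$ over $|z|=\rho'$, so $|h|\le C$ on $|z|\le\rho$. Thus $|r|\le C$ on $[-\rho,\rho]$ and on $|z|=\rho$. The maximum principle outside this circle gives $|r|\le C$ on all of $\mathbb R$.

All the assertions hold for $h$, so it remains to treat $r$. Its real and imaginary parts on $\mathbb R$ are rational functions of bounded degree. They have boundedly many intervals of monotonicity, which bounds the variation.

The Wiener bound for rational functions is known (compare [3]), and here is a short proof. For $\operatorname{Im}w>0$ let $b_w(z)=(z-w)/(z-\bar w)$, so that $\|b_w^{\pm1}\|_{\mathcal A}\le3$. Let $b$ be the product of the $b_w$ over the poles $w$ of $r$ in the upper half-plane. Then $r_1=br$ has $n\le C$ poles, all in the lower half-plane, and $|r_1|\le C$ in the upper half-plane.

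If $\bar w$ is a pole of $r_1$, write $r_1=r_1(w)+b_wr_2$. Then $r_2$ has at most $n-1$ poles, all in the lower half-plane, and $\sup_{\mathbb R}|r_2|\le2\sup_{\mathbb R}|r_1|$. By induction, $\|r_1\|_{\mathcal A}\le7^n\sup_{\mathbb R}|r_1|$. Since $r=b^{-1}r_1$, this proves (1).

For (2), note that $|b_{it}|$ is bounded below on $0\le\arg z\le\pi/4$, uniformly in $t>0$. ∎

### 3.2. Finitely many multipoles suffice

Let $(S_\nu)_{\nu\ge1}$ be a real orthonormal basis of $L^2(\sigma)$ consisting of spherical harmonics, of degrees $\ell_\nu$. Define entire functions on $\mathbb C^3$ by
$$e_\nu(\eta)=i^{-\ell_\nu}\int e^{i\omega\cdot\eta}S_\nu(\omega)\,d\sigma(\omega).$$
For real $\eta$, we have $e_\nu(\eta)=j_{\ell_\nu}(|\eta|)S_\nu(\eta/|\eta|)\in\mathbb R$, where $j_\ell$ is the spherical Bessel function. Consequently, for $v\in\mathbb R^3$,
$$z^{\ell_\nu+1}e_\nu(zv)=p_+(z)e^{iz|v|}+p_-(z)e^{-iz|v|},\qquad\deg p_\pm\le\ell_\nu+1.\tag{3.2}$$

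Fix $D\ge1$. Let $\mathbb D_\rho\subset\mathbb C^3$ be the open polydisc of radius $\rho$ about $0$. Let $X$ be the closed span of the $e_\nu$ in $C(\overline{\mathbb D}_{12D})$.

The space $X$ contains $\int e^{i\omega\cdot\eta}h(\omega)\,d\sigma(\omega)$ for every $h\in L^2(\sigma)$. Hence it contains each plane wave $\mathsf p_\omega(\eta)=e^{i\omega\cdot\eta}$. The map $\omega\mapsto\mathsf p_\omega$ is smooth from $S^2$ to $X$.

**Lemma 3.2.** There are $L=L(N,D)$ and bounded linear maps $B_\nu:X\to H^\infty(\mathbb D_{4D}^N)$, $1\le\nu\le L$, such that
$$u(\eta_j)=\sum_{\nu=1}^Le_\nu(\eta_j)\,(B_\nu u)(\eta_1,\dots,\eta_N),\qquad j=1,\dots,N,$$
for all $u\in X$ and all $\eta_1,\dots,\eta_N\in\mathbb D_{4D}$, distinct or not.

*Proof.* We use three classical facts about coherent subsheaves of $\mathcal O^N$; see [10] and [11, Chapters VI–VII].

- An increasing sequence of them is stationary on every relatively compact open set.
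- The sections of such a sheaf are closed under locally uniform convergence.
- On a polydisc, if finitely many global sections generate every stalk, then every global section is a combination of them with holomorphic coefficients.

For $u\in X$ put $\mathbf u(\eta_1,\dots,\eta_N)=(u(\eta_1),\dots,u(\eta_N))$. Let $\mathcal F_L\subset\mathcal O^N$ be the coherent sheaf generated by $\mathbf e_1,\dots,\mathbf e_L$.

By the first fact, there is $L$ such that every $\mathbf e_\nu$ is a section of $\mathcal F_L$ over $\mathbb D_{8D}^N$. By the second, so is $\mathbf u$ for every $u\in X$. By the third, $\mathbf u=\sum_{\nu\le L}b_\nu\mathbf e_\nu$ with $b_\nu$ holomorphic on $\mathbb D_{8D}^N$.

In particular this equation has a solution in the Bergman space $A^2(\mathbb D_{6D}^N)^L$. Take the unique solution orthogonal to all solutions of the homogeneous equation. It depends linearly on $u$. The resulting map has closed graph, so it is bounded. Restriction to $\mathbb D_{4D}^N$ gives the $B_\nu$. ∎

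### 3.3. Outgoing waves

The next lemma is a form of the Atkinson–Wilcox expansion [15].

**Lemma 3.3.** There are constants $R,C\ge1$ depending only on $D$, and functions $a_n(\theta,\eta)$ with $|a_n|\le CR^n$ on $S^2\times\overline{\mathbb D}_{24D}$, such that
$$G_\lambda(r\theta-v)=\frac{e^{i\lambda r}}{4\pi r}\sum_{n\ge0}(\lambda r)^{-n}a_n(\theta,\lambda v)$$
whenever $0<\lambda\le2$, $\lambda r\ge2R$, $v\in\mathbb R^3$ and $|v|\le2D$. For $\eta_0\in\overline{\mathbb D}_{12D}$, the functions $\eta\mapsto a_n(\theta,\eta_0\pm\eta)$ belong to $X$.

*Proof.* Put $w=(1-2\zeta\,\theta\cdot\eta+\zeta^2\eta\cdot\eta)^{1/2}$. For large $R$, the function $w^{-1}e^{i(w-1)/\zeta}$ is holomorphic and uniformly bounded for $|\zeta|\le1/R$ and $\eta\in\overline{\mathbb D}_{24D}$. Let $a_n$ be its Taylor coefficients in $\zeta$. Cauchy's estimates give the bound. Setting $\zeta=1/(\lambda r)$ and $\eta=\lambda v$ gives the expansion.

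We have $a_0=e^{-i\theta\cdot\eta}$. The Helmholtz equation in the variable $r\theta$ gives
$$2i(n+1)a_{n+1}=\big(n(n+1)+\Delta_{S^2}\big)a_n,$$
first for small real $\eta$ and then for all $\eta$ by analyticity. So $a_n(\theta,\eta_0\pm\cdot)$ is obtained by applying a differential operator in $\theta$ to the smooth $X$-valued function $e^{-i\theta\cdot\eta_0}\mathsf p_{\mp\theta}$. ∎

## 4. Proof of Theorem 1

### 4.1. A frequency range with fixed clusters

For a measurable family of cutoffs $\kappa_x(\lambda)$, let $W_\kappa f(x)$ be the right side of (2.3) with the factor $\kappa_x(\lambda)$ inserted.

**Proposition 4.1.** Given $N$ and $D\ge1$, there are $K=K(N,D)\ge D$ and $C=C(N,D)$ with the following property. Let $0<a\le1$. Suppose $Y$ is partitioned into clusters of diameter at most $D$, at mutual distances at least $K/a$. Suppose each $\kappa_x$ is smooth, is supported in
$$[a,2]\cap\{\lambda:\lambda\operatorname{dist}(x,Y)\ge K\},$$
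and satisfies
$$\max_{0\le k\le3}\sup_\lambda|\lambda^k\kappa_x^{(k)}|+\int_0^\infty\big(|\kappa_x'|+\lambda|\kappa_x''|\big)d\lambda\le1.\tag{4.1}$$
Then $\|W_\kappa f\|_{L^{1,\infty}}\le C\|f\|_1$ for all Hermitian $A$ and all $f\in\mathcal D$.

*Proof.* All constants below depend only on $N$ and $D$. Put $I=[a,2]$. Label each cluster by one of its points $c$, and put $v_j=y_j-c$ for $y_j$ in that cluster.

Define a matrix $\Phi(z)$ with rows $j$ and columns $(c,\nu)$, $\nu\le L$, by
$$\Phi_{j,c\nu}(z)=\begin{cases}e_\nu(zv_j),&y_j\text{ in cluster }c,\\0,&\text{otherwise.}\end{cases}$$
Apply Lemma 3.2 to the points $zv_j$ of each cluster, repeating points if necessary. We obtain uniformly bounded holomorphic maps $b_{c\nu}:\{|z|<4\}\to X^*$ such that
$$u(zv_j)=\sum_{\nu\le L}\Phi_{j,c\nu}(z)\,b_{c\nu}(z)[u]\qquad(u\in X,\ y_j\text{ in cluster }c).\tag{4.2}$$

**Step 1: scattering without propagation between clusters.** Write $Q=Q^0+Q^1$, where $Q^0$ keeps the entries whose two points lie in the same cluster. Put
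$$\Gamma^0=A-Q^0,\qquad T(z)=z\,\Phi(z)^{\mathsf T}\,\Gamma^0(z)^{-1}\Phi(z).$$
By (2.1) and (2.2) for each cluster, $\Gamma^0(z)$ is invertible when $\operatorname{Im}z\ge0$ and $\operatorname{Re}z\ne0$. For real $\lambda\ne0$, (2.2) and Bessel's inequality give
$$|\langle q,\Gamma^0(\lambda)q\rangle|\ge\frac{|\lambda|}{4\pi}\,|\Phi(\lambda)^{\mathsf T}q|^2.$$
Take $q=\Gamma^0(\lambda)^{-1}\Phi(\lambda)u$ for a vector $u$. Since $\Phi(\lambda)$ is real, the left side equals $|\langle\Phi^{\mathsf T}q,u\rangle|$. Hence $\|T(\lambda)\|\le4\pi$.

By Cramer's rule and (3.2), each entry of $T$ is a quotient of functions of a class $(m,\tau)$ depending only on $N,D$. The entries of $A$ and the possibly large numbers $|y_j-y_k|^{-1}$ enter only through the unrestricted coefficients. Lemma 3.1 gives
$$\|T\|_{\mathcal A(I)}+\sup_{\Sigma_a}\|T\|\le C.\tag{4.3}$$

**Step 2: propagation between clusters.** Let $c\ne c'$, and write $c-c'=d\theta$ with $d\ge K/a$ and $\theta\in S^2$. Apply $b_{c\nu}(z)$ in the variable $\eta$, and then $b_{c'\nu'}(z)$ in the variable $\eta'$, to $a_n(\theta,\eta'-\eta)$. Call the result $p^n_{c\nu,c'\nu'}(z)$.

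This is well defined. Indeed, the first functional is represented by a measure, and $\eta\mapsto a_n(\theta,\cdot-\eta)$ is a continuous $X$-valued map, so the intermediate function lies in $X$. The functions $p^n_{c\nu,c'\nu'}$ are holomorphic and bounded by $CR^n$ in $|z|<4$. Set
$$P_{c\nu,c'\nu'}(z)=\frac{e^{izd}}{4\pi}\sum_{n\ge0}(zd)^{-n-1}p^n_{c\nu,c'\nu'}(z)\quad(c\ne c'),\qquad P_{c\nu,c\nu'}=0.$$

Assume $K\ge\max(4R,2C_0R)$. Lemma 3.3 and (4.2) give $Q^1=\lambda\Phi P\Phi^{\mathsf T}$ on $I$. By (3.1), and since $|e^{izd}|\le1$ on $\Sigma_a$,
$$\|P\|_{\mathcal A(I)}+\sup_{\Sigma_a}\|P\|\le C/K.$$
The constants so far do not depend on $K$.

Put $\mathcal T=\lambda\Phi^{\mathsf T}\Gamma^{-1}\Phi$. Since $\Gamma=\Gamma^0-Q^1$, we have $\mathcal T=T+TP\mathcal T$ on $I$. Now fix $K$ so large that the Neumann series for $(1-TP)^{-1}T$ converges geometrically in both norms. Then $\mathcal T$ extends holomorphically to a neighbourhood of $\Sigma_a$, and
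$$\|\mathcal T\|_{\mathcal A(I)}+\sup_{\Sigma_a}\|\mathcal T\|\le C.\tag{4.4}$$

**Step 3: the kernel.** Fix indices $(c,\nu)$ and $(c',\nu')$, and write $x=c+r\theta$. Define
$$\gamma_x(z)=\sum_{n\ge0}(zr)^{-n}\,b_{c\nu}(z)[a_n(\theta,\cdot)],\qquad s_x=\kappa_x\gamma_x,$$
$$\beta_y(z)=z\int b_{c'\nu'}(z)[\mathsf p_\omega]\,e^{-iz\omega\cdot(y-c')}\,d\sigma(\omega).$$
In (2.3), expand $G_\lambda(x-y_j)$ by Lemma 3.3 and (4.2), and expand $e^{i\lambda\omega\cdot v_k}$ by (4.2). This shows that $8\pi^3W_\kappa f$ is a sum of at most $(NL)^2$ terms
$$Uf(x)=\frac1r\int J(x,y)f(y)\,dy,\qquad J(x,y)=\int_0^\infty s_x(\lambda)\,e^{i\lambda r}\,\mathcal T_{c\nu,c'\nu'}(\lambda)\,\beta_y(\lambda)\,d\lambda.$$
We estimate one such term and omit its indices.

On $2R/r<|z|<4$, the function $\gamma_x$ is holomorphic and differs from a bounded constant by $O(|z|+(|z|r)^{-1})$. Since $r\ge\operatorname{dist}(x,Y)$, the support of $\kappa_x$ lies in $[4R/r,2]$. There Cauchy's estimates give
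$$|\lambda^k\gamma_x^{(k)}(\lambda)|\le C\big(\lambda+(\lambda r)^{-1}\big),\qquad k=1,2,3.$$
Together with (4.1), this yields
$$\max_{0\le k\le3}\sup_\lambda|\lambda^ks_x^{(k)}|+\int_0^\infty\lambda|s_x''|\,d\lambda\le C.\tag{4.5}$$

Next we claim that
$$|\beta_y(z)|\le C|z|e^{|y-c'|\operatorname{Im}z}\ \text{ on }\Sigma_a,\qquad\|\beta_y\|_{\mathcal A(I)}\le\frac C{|y-c'|}.\tag{4.6}$$
The first bound is immediate. For the second, let $\rho=|y-c'|$. Let $m(z,\vartheta)$ be the mean of $b_{c'\nu'}(z)[\mathsf p_\omega]$ over the circle of directions $\omega$ at angle $\vartheta$ from $y-c'$. Then
$$\beta_y(z)=\frac1{2i\rho}\int_0^\pi m(z,\vartheta)\,\partial_\vartheta e^{-iz\rho\cos\vartheta}\,d\vartheta.$$
Both $m$ and $\partial_\vartheta m$ are holomorphic and uniformly bounded in $|z|<4$. One integration by parts and (3.1) prove the claim.

**Step 4: the region $|y-c'|\le r/2$.** We show that here
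$$|J(x,y)|\le Cr^{-2}.\tag{4.7}$$
Let $h(z)=e^{izr}\mathcal T(z)\beta_y(z)$. By (4.4) and (4.6), $|h(z)|\le C|z|e^{-r\operatorname{Im}z/2}$ on $\Sigma_a$. Put $S(u)=s_x(e^u)$ and
$$\widetilde S(u+iv)=\Big(S(u)+ivS'(u)-\tfrac12v^2S''(u)\Big)\varphi(4v).$$
By (4.5), $|\bar\partial\widetilde S|\le Cv^2$. Apply Stokes' theorem to $\widetilde S(\zeta)h(e^\zeta)e^\zeta\,d\zeta$ on $\operatorname{Im}\zeta\ge0$. On its support we have $e^\zeta\in\Sigma_a$ and $|e^\zeta|\ge1/r$. Therefore
$$|J(x,y)|\le C\int_{1/r}^\infty\int_0^{1/2}v^2\lambda e^{-r\lambda v/4}\,dv\,d\lambda\le Cr^{-3}\int_{1/r}^\infty\frac{d\lambda}{\lambda^2}=Cr^{-2}.$$

**Step 5: the weak-type estimate.** For a finite measure $\mu$ on $\mathbb R$, put
$$\mathcal M\mu(r)=\sup_{b>0}\Big|\int_0^b(1-\lambda/b)\,e^{i\lambda r}\hat\mu(\lambda)\,d\lambda\Big|.$$
The integral is the convolution of $\mu$ with $i/t+(1-e^{ibt})/(bt^2)$. This kernel differs from $(i/t)1_{|t|>1/b}$ by at most $Cb/(1+b^2t^2)$. So $\mathcal M$ is dominated by the maximal Hilbert transform plus the Hardy–Littlewood maximal operator, and
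$$|\{\mathcal M\mu>t\}|\le C\|\mu\|/t.\tag{4.8}$$
Since $s_x(\lambda)=\int_0^\infty(1-\lambda/b)_+\,b\,s_x''(b)\,db$, (4.5) gives
$$\Big|\int_0^\infty s_x(\lambda)e^{i\lambda r}\hat\mu(\lambda)\,d\lambda\Big|\le C\,\mathcal M\mu(r).\tag{4.9}$$

By (4.4) and (4.6), for each $n\in\mathbb Z$ there is a measure $\mu_n$ such that
$$\hat\mu_n=\mathcal T\int_{|y-c'|>2^{n-1}}f(y)\beta_y\,dy\ \text{ on }I,\qquad\|\mu_n\|\le C\int_{|y-c'|>2^{n-1}}\frac{|f(y)|}{|y-c'|}\,dy.$$
In particular $\sum_n2^n\|\mu_n\|\le C\|f\|_1$. For $2^n\le r<2^{n+1}$, (4.7) and (4.9) give
$$|Uf(x)|\le Cr^{-3}\|f\|_1+C2^{-n}\mathcal M\mu_n(r).$$
Using polar coordinates about $c$ and (4.8),
$$|\{|Uf|>t\}|\le\frac{C\|f\|_1}t+C\sum_n2^{2n}\,\frac{\|\mu_n\|}{2^nt}\le\frac{C\|f\|_1}t.\qquad∎$$

### 4.2. Completion of the proof

Define $D_0=1$ and $D_{n+1}=2K(N,D_n)$, and put $D_*=D_{N^2+1}$. These numbers depend only on $N$. Fix $f\in\mathcal D$.

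On $Z_m=\{x:2^m\le\operatorname{dist}(x,Y)<2^{m+1}\}$, set $\varphi_x(\lambda)=\varphi(2^m\lambda/D_*)$. Split $(W-1)f=f_{\rm near}+f_{\rm far}$ by inserting $\varphi_x$ and $1-\varphi_x$ in (2.3).

**The near part.** On $Z_m$ it equals $(W-1)\varphi(2^m\sqrt{H_0}/D_*)f$. Since $\|W-1\|_2\le2$, Bernstein's inequality gives
$$\|f_{\rm near}\|_{L^2(Z_m)}\le C_N2^{-3m/2}\|f\|_1.$$
Also $|Z_m|\le CN2^{3m}$. Hence
$$|\{|f_{\rm near}|>t\}|\le C_N\sum_m\min\big(2^{3m},\,2^{-3m}t^{-2}\|f\|_1^2\big)\le C_N\|f\|_1/t.$$

**The far part.** For $k\in\mathbb Z$, let $n(k)$ be the least $n\in\{0,\dots,N^2\}$ such that no number $2^k|y_i-y_j|$ lies in $(D_n,D_{n+1}]$. It exists by the pigeonhole principle. Since $D_{n+1}\ge2D_n$, the relation $2^k|y_i-y_j|\le D_{n(k)}$ is an equivalence relation on $Y$.

Both $n(k)$ and this relation are determined by which of the inequalities
$$2^k|y_i-y_j|\le D_n,\qquad 1\le i,j\le N,\quad 0\le n\le N^2+1,$$
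hold. Each inequality changes its truth value at most once as $k$ increases. So $\mathbb Z$ splits into at most $N^2(N^2+2)+1$ intervals on which $n(k)$ and the relation are constant.

Intersect these intervals with a sufficiently large finite interval. To each resulting interval $[k_1,k_2]$ associate
$$\chi(\lambda)=\varphi(2^{-k_2}\lambda)-\varphi(2^{1-k_1}\lambda).$$
The functions $\chi(|\xi|)$ sum to $1$ on $\operatorname{supp}\hat f$. Thus $f_{\rm far}$ is the sum of the corresponding terms $W_\kappa f$, with $\kappa_x=\chi(1-\varphi_x)$.

Consider one term, and let $n$ be the value of $n(k)$ on its interval. By dilation we may assume $k_2=0$. Put $a=2^{k_1-1}$. The equivalence classes have diameter at most $D_n$, and their mutual distances exceed
$$2^{-k_1}D_{n+1}=K(N,D_n)/a.$$
The cutoff $\kappa_x$ is supported where $a\le\lambda\le2$ and $\lambda\operatorname{dist}(x,Y)\ge D_*\ge K(N,D_n)$. Its derivatives are supported in three intervals of the form $[b,2b]$, and it satisfies (4.1) after division by an absolute constant.

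Proposition 4.1 applies to each term. Summing them gives $\|f_{\rm far}\|_{L^{1,\infty}}\le C_N\|f\|_1$.

This proves the weak-type bound. Marcinkiewicz interpolation with $\|W\|_2=1$ gives the $L^p$ bounds. ∎

## 5. Proof of Theorem 2

Put $F(\lambda)=\lambda\Gamma(\lambda)^{-1}$ and $\tau_jf=f(\cdot-y_j)$. Define
$$g_f(t)=t\int f(t\omega)\,d\sigma(\omega)\quad(t\in\mathbb R),\qquad\Omega_mf(x)=\frac1{|x|}\int_0^\infty e^{i\lambda|x|}m(\lambda)\,\widehat{g_f}(\lambda)\,d\lambda.$$
We have $\lambda\int\hat f(\lambda\omega)\,d\sigma(\omega)=2\pi i\,\widehat{g_f}(\lambda)$. Hence $\Omega_{m_1m_2}=\Omega_{m_1}m_2(\sqrt{H_0})$, and (2.3) becomes
$$W-1=\frac i{4\pi^2}\sum_{j,k}\tau_j\,\Omega_{F_{jk}}\,\tau_k^{-1}\quad\text{on }\mathcal D.\tag{5.1}$$
For bounded $m$, the operator $\Omega_m$ is bounded on $L^2$ by Plancherel's theorem. Write $\|m\|_{BV}$ for the supremum of $|m|$ plus the total variation of $m$.

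**Lemma 5.1.** $\|\Omega_mf\|_{L^{3,\infty}}\le C\|m\|_{BV(0,\infty)}\|f\|_{L^{3,1}}$.

*Proof.* The function $m$ is a superposition of the functions $1_{(b,\infty)}$, $b\ge0$, with total mass at most $\|m\|_{BV}$. Since $L^{3,\infty}$ is normable, we may take $m=1_{(b,\infty)}$. Then $\Omega_mf(x)=|x|^{-1}\mathcal Hg(|x|)$, where $g=g_f$ and
$$\mathcal Hg(r)=\pi g(r)+i\,\mathrm{p.v.}\!\int\frac{e^{ib(r-t)}}{r-t}\,g(t)\,dt.$$
The operator $\mathcal H$ is bounded on $L^3(\mathbb R)$, uniformly in $b$.

Let $g_n=g\,1_{2^{n-1}\le|t|\le2^{n+2}}$. For $2^n\le r<2^{n+1}$,
$$|\mathcal H(g-g_n)(r)|\le C\int\frac{|g(t)|}{|t|}\,dt\le C\int\frac{|f(y)|}{|y|^2}\,dy\le C\|f\|_{L^{3,1}}.$$
Since $|x|^{-1}\in L^{3,\infty}$, this part obeys the required bound. The remaining part lies in $L^3$, because
$$\sum_n\int_{2^n}^{2^{n+1}}|\mathcal Hg_n(r)|^3\,\frac{dr}r\le C\int|g(t)|^3\,\frac{dt}{|t|}\le C\|f\|_3^3.\qquad∎$$

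For local interactions, parts (1) and (2) of the next lemma are essentially in [14].

**Lemma 5.2.**

1. Near $0$, $\Gamma(z)^{-1}=\Theta z^{-2}+O(|z|^{-1})$, where every row and column of $\Theta$ sums to $0$.
2. Zero is an eigenvalue of $H$ if and only if there is $q\ne0$ with $\Gamma(0)q=0$ and $\sum_jq_j=0$. In that case $\sum_jq_jG_0(\cdot-y_j)$ is an eigenfunction for some such $q$.
3. If zero is not an eigenvalue of $H_{A_0,Y_0}$, then $\|F\|_{BV(0,2)}$ is bounded for $(A,Y)$ near $(A_0,Y_0)$.

*Proof.* (1) Let $\Pi_0$ be the orthogonal projection onto $\ker H$. As $z\to0$ with $\arg z=\pi/4$,
$$z^2\big((H-z^2)^{-1}-(H_0-z^2)^{-1}\big)\to-\Pi_0\quad\text{strongly}.$$
Choose real test functions $u_k$ with $\int u_kG_0(\cdot-y_j)=\delta_{jk}$. Testing (1.1) against them shows that $z^2\Gamma(z)^{-1}$ tends along this ray to the Hermitian matrix $\Theta_{jk}=-\langle u_j,\Pi_0u_k\rangle$. Since $\Gamma^{-1}$ is meromorphic, the expansion follows.

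By (1.1) again, $-\Pi_0$ has kernel $\sum_{j,k}\Theta_{jk}G_0(x-y_j)G_0(y-y_k)$. Thus
$$-\Pi_0u_k=\sum_j\Theta_{jk}G_0(\cdot-y_j).$$
This function is in $L^2$, which forces $\sum_j\Theta_{jk}=0$. The row sums vanish because $\Theta$ is Hermitian.

(2) By the above, $\Pi_0\ne0$ exactly when $\Theta\ne0$. Since $\Gamma(0)\Theta=0$, any non-zero column of $\Theta$ is a vector $q$ as required, and it gives an eigenfunction.

Conversely, every entry of $Q'(0)$ equals $i/4\pi$. So such a $q$ satisfies $\Gamma(z)q=O(|z|^2)$, which forces $\Theta\ne0$.

(3) By Cramer's rule and Lemma 3.1, it suffices to bound $F$ on $[-4,4]\setminus\{0\}$, uniformly near $(A_0,Y_0)$. Suppose this fails. Then there are $(A_n,Y_n)\to(A_0,Y_0)$, non-zero reals $\lambda_n\to\lambda$, and unit vectors $q^n\to q$ with
$$\lambda_n^{-1}\,\Gamma_{A_n,Y_n}(\lambda_n)\,q^n\to0.$$
Hence $\Gamma_{A_0,Y_0}(\lambda)q=0$, and so $\lambda=0$. Pair with $q^n$ and take imaginary parts. By (2.2) we get $\sum_jq_j=0$, contradicting (2). ∎

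### The upper bound

Write $\Gamma(\lambda)=-i\lambda/4\pi+V(\lambda)$, where $V$ and $V'$ are bounded on $\mathbb R$. For large $\lambda$, a Neumann series gives
$$F(\lambda)=4\pi i+16\pi^2\lambda^{-1}V(\lambda)+O(\lambda^{-2}),\tag{5.2}$$
and the derivative of the remainder is also $O(\lambda^{-2})$. Put
$$h(\lambda)=ij_0(\lambda)-j_1(\lambda)=\frac{e^{i\lambda}}\lambda-\frac{\sin\lambda}{\lambda^2},$$
which is smooth at $0$. By (5.2) and Lemma 5.2(1),
$$F_{jk}(\lambda)=\Theta_{jk}\frac{\varphi(\lambda)}\lambda-4\pi(1-\delta_{jk})\,h(\lambda|y_j-y_k|)+m_{jk}(\lambda),\qquad m_{jk}\in BV(0,\infty).\tag{5.3}$$
Insert this in (5.1). Lemma 5.1 handles $m_{jk}$.

For the middle term, note that
$$j_0(|\xi|)=\int e^{i\omega\cdot\xi}d\sigma(\omega),\qquad j_1(|\xi|)=-i\sum_{l=1}^3\frac{\xi_l}{|\xi|}\int\omega_le^{i\omega\cdot\xi}d\sigma(\omega).$$
So $h(d\sqrt{H_0})$ is built from Riesz transforms and convolutions with finite measures. It is bounded on $L^{3,1}$, uniformly in $d>0$. Now apply Lemma 5.1 to $\Omega_{h(d\,\cdot)}=\Omega_1h(d\sqrt{H_0})$.

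For the first term, the row sums of $\Theta$ vanish. Hence $\sum_k\Theta_{jk}\Omega_{\varphi/\lambda}\tau_k^{-1}$ equals $\Omega_1$ composed with the Fourier multiplier
$$\frac{\varphi(|\xi|)}{|\xi|}\sum_k\Theta_{jk}\big(e^{i\xi\cdot y_k}-1\big).$$
This symbol satisfies Mikhlin's conditions, so the multiplier is bounded on $L^{3,1}$.

Thus $W:L^{3,1}\to L^{3,\infty}$ is bounded. Interpolation and Theorem 1 give boundedness on $L^p$ for $1<p<3$.

### Optimality

Assume $y_1=0$, and let $W_\varepsilon$ be the wave operator for $(\varepsilon A,Y/\varepsilon)$. Its matrix $F$ is $F(\lambda/\varepsilon)$, which tends to $4\pi i$ times the identity as $\varepsilon\to0$. All centres except $y_1$ escape to infinity. By (2.3), for $f\in\mathcal D$ and $x\ne0$,
$$W_\varepsilon f(x)\to W_\circ f(x),\qquad W_\circ:=1-\pi^{-1}\Omega_1.$$
By dilation invariance and Fatou's lemma, any bound $L^{p,q}\to L^{p,s}$ for $W$ passes to $W_\circ$.

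Let $0\le f\in C_c^\infty(\mathbb R^3\setminus0)$ with $f\ne0$. For small and for large $|x|$, the formula for $\mathcal H$ with $b=0$ gives
$$W_\circ f(x)=\frac{-i}{2\pi^2|x|}\int\frac{f(y)}{|x|^2-|y|^2}\,dy.\tag{5.4}$$
At infinity its modulus is comparable to $|x|^{-3}$, so it is not in $L^{1,s}$ for $s<\infty$. Near $0$ its modulus is comparable to $|x|^{-1}$, so it is neither in $L^{3,s}$ for $s<\infty$ nor in $L^p$ for $p>3$.

Formula (5.4) also gives $\|W_\circ f\|_{L^{3,\infty}}\ge c\int f(y)|y|^{-2}dy$. Take for $f$ a smooth truncation of $|y|^{-1}$ to $1<|y|<M$. The integral is comparable to $\log M$, whereas $\|f\|_{L^{3,q}}\le C(\log M)^{1/q}$. This excludes $q>1$. ∎

## 6. Proof of Theorem 3

Suppose first that zero is not an eigenvalue of $H_{A_0,Y_0}$. By Lemma 5.2(3), nearby parameters have $\Theta=0$ and uniformly bounded $\|F\|_{BV(0,2)}$. The expansion (5.2) is locally uniform in $(A,Y)$. Moreover, $F$ and $F'$ are jointly continuous in $(\lambda,A,Y)$ for $\lambda>0$.

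So the norms $\|m_{jk}\|_{BV}$ in (5.3) are locally bounded. The proof of Theorem 2 then bounds $\|W\|_p$ locally uniformly.

Now suppose $H=H_{A_0,Y_0}$ has eigenvalue zero. By Lemma 5.2(2), it has a normalised eigenfunction $\psi=\sum_jq_jG_0(\cdot-y_j)$ with $\sum_jq_j=0$. This is $O(|x|^{-2})$ at infinity. Since $3/2<p'<2$, we have $\psi\in L^{p'}$.

Put $H_\varepsilon=H_{A_0+\varepsilon,Y_0}$. For $t\ge0$, the Hermitian matrix $\Gamma(it)$ is non-decreasing in $t$, because its derivative $(e^{-t|y_j-y_k|}/4\pi)_{jk}$ is positive semidefinite. So its ordered eigenvalues that are non-negative at $t=0$ remain non-negative. Those that are negative at $t=0$ stay away from zero for small $t$.

Hence there is $\delta>0$ such that $\Gamma(it)+\varepsilon$ is invertible for $0\le t\le\delta$ and $0<\varepsilon\le\delta$. By (1.1) and Lemma 5.2(2),
$$1_{[-\delta^2,0]}(H_\varepsilon)=0.\tag{6.1}$$

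By (1.1), $\|(H_\varepsilon-i)^{-1}-(H-i)^{-1}\|\le C\varepsilon$. If $\mu_\varepsilon$ is the spectral measure of $\psi$ for $H_\varepsilon$, it follows that
$$\int\frac{E^2}{1+E^2}\,d\mu_\varepsilon(E)=\|(H_\varepsilon-i)^{-1}\psi-i\psi\|_2^2\le C\varepsilon^2.$$
With (6.1), this gives $\mu_\varepsilon((0,M\varepsilon])\ge1/2$ for a fixed $M$ and all small $\varepsilon$.

Let $W$ be the wave operator of $H_\varepsilon$, and put $u=W^*\psi$. The positive spectrum is absolutely continuous. Completeness and intertwining, followed by the Hölder and Hausdorff–Young inequalities, give
$$\frac12\le\frac1{(2\pi)^3}\int_{|\xi|^2\le M\varepsilon}|\hat u|^2\le C\varepsilon^{3(\frac12-\frac1p)}\|u\|_{p'}^2\le C\varepsilon^{3(\frac12-\frac1p)}\|W\|_p^2\,\|\psi\|_{p'}^2.$$
This is the claimed lower bound.

Finally, let $N\ge2$ and let $Y_0$ be arbitrary. Choose non-zero reals $q_j$ with $\sum_jq_j=0$, and set
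$$\alpha_j=\frac1{q_j}\sum_{k\ne j}\frac{q_k}{4\pi|y_j-y_k|}.$$
For $A_0=\operatorname{diag}(\alpha_j)$ we have $\Gamma(0)q=0$, so zero is an eigenvalue. ∎

## 7. Proof of Theorem 4

Fix $\lambda_0>0$ and put $\phi_j(\theta)=e^{-i\lambda_0\theta\cdot y_j}$. We first show that the operator
$$\mathcal Sh=\sum_{j,k}F_{jk}(\lambda_0)\,\langle\phi_k,h\rangle\,\phi_j$$
satisfies
$$\|\mathcal S\|_{L^p(\sigma)\to L^p(\sigma)}\le C_p\|W-1\|_p,\tag{7.1}$$
where $C_p$ depends only on $p$.

Fix a real $w\in C_c^\infty(1,2)$ with $\|w\|_2=1$. For $h\in C^\infty(S^2)$ and large $M$, put
$$w_M(t)=e^{i\lambda_0t}w(t/M),\qquad f_M^h(x)=|x|^{-1}w_M(|x|)\,h(x/|x|).$$
Then
$$\|f_M^h\|_p=c_pM^{3/p-1}\|h\|_p,\qquad\big\|\tau_j^{-1}f_M^h-f_M^{\,h\overline{\phi_j}}\big\|_2=O(M^{-1/2}).$$
The function $g_f$ associated with $f=f_M^h$ is $(\int h\,d\sigma)(w_M(t)-w_M(-t))$. Also $\widehat{w_M}(\lambda)=M\hat w(M(\lambda-\lambda_0))$. So for bounded continuous $m$, Plancherel's theorem gives
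$$M^{-1}\big\langle f_M^{h_1},\Omega_mf_M^{h_2}\big\rangle\to8\pi^2\,m(\lambda_0)\,\overline{\textstyle\int h_1\,d\sigma}\,\textstyle\int h_2\,d\sigma\qquad(M\to\infty).$$
Let $\chi(\lambda)=\varphi(\lambda/\lambda_0)-\varphi(2\lambda/\lambda_0)$, so that $\chi(\lambda_0)=1$. After composition with $\chi(\sqrt{H_0})$, the identity (5.1) extends to $L^2$. Hence
$$M^{-1}\big\langle f_M^{h_1},(W-1)\chi(\sqrt{H_0})f_M^{h_2}\big\rangle\to2i\,\langle h_1,\mathcal Sh_2\rangle.$$
The $L^p$ norm of $\chi(\sqrt{H_0})$ is finite and independent of $\lambda_0$. Hölder's inequality now proves (7.1).

Take $Y=\{(0,0,-l):l\in\Lambda\}$ with $\Lambda\subset\mathbb Z$ finite, and $\lambda_0=\pi n$ with $n\in\mathbb N$. The map $\theta\mapsto\pi n\theta_3$ pushes $\sigma$ forward to normalised Lebesgue measure on $\mathbb T=\mathbb R/2\pi\mathbb Z$. Under this map the $\phi_j$ become the characters $e^{ilt}$, $l\in\Lambda$.

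Apply (7.1) to functions of $\pi n\theta_3$, let $n\to\infty$, and use (5.2). The Fourier projection $\Pi_\Lambda$ onto the frequencies in $\Lambda$ then satisfies
$$\|\Pi_\Lambda\|_{L^p(\mathbb T)\to L^p(\mathbb T)}\le C_p\|W-1\|_p\le C_p'\|W\|_p.$$
The last step uses $\|W\|_p\ge c\|W_\circ\|_p>0$, from Section 5.

Let $s_l=\pm1$ be the Rudin–Shapiro signs, for which $\sup_t|\sum_{l=1}^Ns_le^{ilt}|\le C\sqrt N$. The polynomial
$$u(t)=(1-e^{iNt})\sum_{l=1}^Ns_le^{ilt}$$
has exactly $N$ coefficients equal to $+1$. Let $\Lambda\subset\{1,\dots,2N\}$ be the set of their frequencies. Then $\|u\|_p\le C\sqrt N$, while $|\Pi_\Lambda u(t)|\ge N/2$ for $|t|\le1/(2N)$.

Therefore $\|\Pi_\Lambda\|_{L^p\to L^p}\ge cN^{1/2-1/p}$ for all $p\ge2$. Duality gives $\|\Pi_\Lambda\|_{L^p\to L^p}\ge cN^{1/p-1/2}$ for $1<p<2$. ∎
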